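\documentclass{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{thmC*}{Theorem C}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}

\title[The Hartogs phenomenon with several ends]{The Hartogs phenomenon in toric and spherical varieties with several ends}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine which non-compact normal toric and spherical varieties admit the Hartogs extension phenomenon, with no restriction on the number of ends. The answer is a joint concavity condition on the components of the fan complement. From dimension three on, it can hold although no single component is concave. We derive it from a criterion for the complement of any analytic set in a compact normal almost homogeneous space.
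\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hartogs, a holomorphic function of two or more variables extends across any compact set that does not disconnect its domain. Whether the same holds on a given complex space depends on how that space behaves at infinity.

\begin{defn}
A connected complex space $X$ \emph{admits the Hartogs phenomenon} if the restriction $\OO(D)\to\OO(D\setminus K)$ is bijective whenever $D\subset X$ is a domain, $K\subset D$ is compact, and $D\setminus K$ is connected.
\end{defn}

Let $X_\Sigma$ be the normal toric variety of an incomplete fan $\Sigma$ in $\RR^p$. The connected components $C_1,\dots,C_n$ of $\RR^p\setminus|\Sigma|$ correspond to the ends of $X_\Sigma$. A component $C_j$ is called \emph{concave} if $\conv(\overline{C_j})=\RR^p$. Marciniak \cite{Marci} treated smooth toric surfaces and line bundles, and conjectured that one concave component forces holomorphic extension. Feklistov and Shchuplev confirmed this.

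\begin{thm*}[{\cite[Theorem C]{FS}}]
If some $C_j$ is concave, then $X_\Sigma$ admits the Hartogs phenomenon. For $n=1$ this condition is also necessary.
\end{thm*}

Feklistov went on to give criteria for spherical and other almost homogeneous varieties of reductive groups \cite{F1}, for almost homogeneous varieties of semiabelian groups \cite{F2}, and for complements of nef divisors \cite{F3}. All of them assume that there is only one end. For several ends we know of no necessary and sufficient condition in the literature, even in the toric case. The obvious guess, that the theorem above has a converse for all $n$, is wrong.

\begin{exmp}\label{ex:first}
Remove from $(\PP^1)^3$ the disjoint invariant curves
$$Z_1=\{0\}\times\{0\}\times\PP^1,\qquad Z_2=\big((\PP^1\times\{\infty\})\cup(\{\infty\}\times\PP^1)\big)\times\{0\}.$$
We get a smooth toric threefold with two ends. The cones $\conv(\overline{C_j})$ are $\{x_1,x_2\ge0\}$ and $\{x_3\ge0\}$, so neither component is concave. A function holomorphic near $Z_1$ does not depend on $z_3$, and one holomorphic near $Z_2$ does not depend on $z_1,z_2$. Hence a connected neighborhood of $Z_1\cup Z_2$ carries only constants. By Lemma \ref{lem:red} below, the threefold admits the Hartogs phenomenon.
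\end{exmp}

We show that this kind of interaction between the ends is the only new effect, and we do so in a general setting. Let $X'$ be a compact connected normal complex space on which a connected complex Lie group $G$ acts holomorphically with an open orbit $\Omega=Gx_0$. Put $q(g)=gx_0$. Let $Z\subset X'$ be a non-empty nowhere dense analytic set, not necessarily invariant, and let $X=X'\setminus Z$. We call the connected components $Z_1,\dots,Z_n$ of $Z$ the \emph{ends} of $X$. The Lie algebra $\fg$ consists of the left-invariant holomorphic vector fields on $G$.

\begin{defn}
A subalgebra $\fw\subsetneq\fg$ is a \emph{type} of the end $Z_j$ if there are a connected neighborhood $V$ of $Z_j$, a holomorphic map $f\colon V\to\CC^r$, and a connected component $\widetilde V$ of $q^{-1}(V)$ such that
$$\fw=\{\xi\in\fg\mid \xi(f\circ q)=0\text{ on }\widetilde V\}.$$
\end{defn}

Each end has its own set of types, which is defined locally near that end. Our first result says that these sets decide the global question.

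\begin{thmA*}
The space $X$ admits the Hartogs phenomenon if and only if its ends have no type in common.
\end{thmA*}

For a large class of groups the types come from finite-dimensional representations. Let $G_c\subset G$ be a maximal compact subgroup, with Lie algebra $\fg_c$. Let $w$ be a vector in a finite-dimensional holomorphic $G$-module $E$. We say that $w$ is \emph{regular at} $Z_j$ if the multivalued map $gx_0\mapsto gw$ has a holomorphic branch near $Z_j$. This means that for some $V$ and $\widetilde V$ as above there is a holomorphic map $\Phi\colon V\to E$ with $\Phi(gx_0)=gw$ for all $g\in\widetilde V$.

\begin{thmB*}
Assume that $Z$ is $G$-stable and $\fg=\fg_c+i\fg_c$; the latter holds for reductive and for semiabelian groups. Then $X$ admits the Hartogs phenomenon if and only if there are no vectors $w_1,\dots,w_n$ with one and the same isotropy algebra $\fw\ne\fg$ such that $w_j$ is regular at $Z_j$ for every $j$.
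\end{thmB*}

For toric and spherical varieties this becomes convex geometry.

\begin{defn}
Convex polyhedral cones $\sigma_1,\dots,\sigma_n\subset\RR^p$ are \emph{jointly concave} if for every linear subspace $W\subsetneq\RR^p$ the image of at least one $\sigma_j$ in $\RR^p/W$ contains a line.
\end{defn}

For $n=1$ this means $\sigma_1=\RR^p$. In general the condition can be tested in at most $p$ steps (Lemma \ref{lem:alg}). Our main result is the following.

\begin{thmC*}
Let $X_\Sigma$ be a non-compact normal toric variety, let $\RR^p\setminus|\Sigma|=\bigsqcup_{j=1}^nC_j$, and put $\sigma_j=\conv(\overline{C_j})$. Then $X_\Sigma$ admits the Hartogs phenomenon if and only if $\sigma_1,\dots,\sigma_n$ are jointly concave.

The same holds for a non-compact spherical variety with colored fan $\Sigma$ and valuation cone $\mathcal V\subset\RR^p$. Here the $C_j$ are the components of $\mathcal V\setminus|\Sigma|$, and $\sigma_j$ is the convex cone generated by $\overline{C_j}$ and the vectors of all colors.
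\end{thmC*}

It follows that the converse of the theorem of \cite{FS} holds for $n=1$ and for $p\le2$, and fails for every other pair $(n,p)$. It also follows that the phenomenon is always caused by at most $p$ of the ends, and this bound is sharp for $p\ge3$. These statements, and a semiabelian version of Theorem C, are proved in Section \ref{ss:cons}.

The main step is to pass from functions near the separate ends to one function on a connected neighborhood of all of them. We join the ends by an arc and solve the problem on a Stein neighborhood of this arc in the leaf space of an invariant foliation. Invariant foliations are a familiar tool for domains in homogeneous spaces, see \cite{GMO}. The reduction to functions near the boundary and the use of $G_c$-finite functions are taken from \cite{FS,F1,F2}.

\section{Toric and spherical varieties}

\subsection{Almost homogeneous spaces}\label{ss:ah}

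Let $X'$, $G$, $\Omega$ be as in the introduction. Denote by $H$ the stabilizer of $x_0$ and by $\fh$ its Lie algebra. The set $X'\setminus\Omega$ is analytic and nowhere dense \cite[\S1.7]{Akh}. A domain in a normal space stays connected when a nowhere dense analytic set is removed \cite{GR}. So $V\cap\Omega$ is connected for every domain $V\subset X'$. Since $q\colon G\to\Omega$ is a locally trivial bundle, every component $\widetilde V$ of $q^{-1}(V)$ maps onto $V\cap\Omega$.

By the identity theorem, a type is unchanged if $V$ is replaced by a smaller connected neighborhood of $Z_j$ and $\widetilde V$ by a component lying in it. Every type contains $\fh$. The condition $\fw\neq\fg$ says that $f$ is not constant.

Each $\eta\in\fg$ acts on holomorphic functions on open subsets of $X'$ by
$$\eta^{\#}u(x)=\tfrac{d}{dt}\big|_{t=0}\,u(e^{t\eta}x).$$
We have $(\eta^\#u)\circ q=\eta^R(u\circ q)$, where $\eta^R$ is the right-invariant field corresponding to $\eta$. Right-invariant fields commute with left-invariant ones.

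\subsection{Fans and ends}\label{ss:fans}

Let $G$ be a connected reductive group with Borel subgroup $B$. A normal algebraic $G$-variety $X$ is \emph{spherical} if $B$ has an open orbit in it. By Sumihiro's theorem \cite{Sum}, $X$ is an open $G$-stable subset of a complete spherical variety $X'$. We recall what we need of the Luna--Vust theory \cite{Knop,Tim}.

The weights of the $B$-eigenfunctions in $\CC(X)$ form a lattice $M$, of rank $p$. The eigenfunction $\chi^m$ of weight $m$ is unique up to a scalar. Let $N$ be the dual lattice, so that $N_\RR=\RR^p$. A $B$-stable prime divisor $D\subset X'$ defines a vector $a_D\in N$ by $\langle m,a_D\rangle=\ord_D\chi^m$. Such a divisor either meets $\Omega$, and is then called a \emph{color}, or is $G$-stable. In the second case $a_D$ lies in the valuation cone $\mathcal V$, a convex polyhedral cone in $N_\RR$.

There are finitely many $G$-orbits $O\subset X'$. Let $\tau_O$ be the cone generated by the $a_D$ with $D\supset O$, and put $P_O=\mathcal V\cap\relint\tau_O$. Then:
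\begin{enumerate}
\item the convex sets $P_O$ are non-empty and form a partition of $\mathcal V$;
\item $\overline{P_O}=\mathcal V\cap\tau_O$ is the union of the $P_{O'}$ with $O\subset\overline{O'}$.
\end{enumerate}
The support of the colored fan $\Sigma$ of $X$ is $|\Sigma|=\bigcup_{O\subset X}P_O$.

Toric varieties are the case in which $G=B$ is a torus. Then there are no colors, $\mathcal V=N_\RR$, and (1), (2) are the orbit--cone correspondence.

Let $Z_1,\dots,Z_n$ be the components of $Z=X'\setminus X$; they are $G$-stable. Denote by $A_j$ the algebra of rational functions that are regular at every point of $\Omega\cup Z_j$. It is a $G$-stable subalgebra of $\CC[\Omega]$, and it is integrally closed in $\CC(X)$ because $X'$ is normal.

\begin{lem}\label{lem:ends}
The components of $\mathcal V\setminus|\Sigma|$ are the sets $C_j=\bigcup_{O\subset Z_j}P_O$. The cones $\sigma_j$ of Theorem C are rational polyhedral, and $\chi^m\in A_j$ if and only if $m\in\sigma_j^\vee$.
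\end{lem}

\begin{proof}
The sets $Z$ and $\mathcal V\setminus|\Sigma|$ are finite disjoint unions of the connected sets $O$ and $P_O$ respectively, with $O\not\subset X$. By (1) and (2), one of two orbits meets the closure of the other exactly when one of the corresponding sets $P_O$ meets the closure of the other. This proves the first claim.

Let $\mathcal D_j$ consist of the colors and of the $G$-stable prime divisors that meet $Z_j$. The set $\overline{C_j}=\bigcup_{O\subset Z_j}\mathcal V\cap\tau_O$ lies in the cone generated by the $a_D$, $D\in\mathcal D_j$. Conversely, a $G$-stable $D\in\mathcal D_j$ contains an orbit $O\subset Z_j$, so $a_D\in\mathcal V\cap\tau_O\subset\overline{C_j}$. Hence $\sigma_j$ is generated by the $a_D$, $D\in\mathcal D_j$. The divisor of $\chi^m$ is $B$-stable, so by normality $\chi^m\in A_j$ if and only if $\langle m,a_D\rangle\ge0$ for all $D\in\mathcal D_j$.
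\end{proof}

\subsection{Jointly concave cones}

Let $\sigma_1,\dots,\sigma_n\subset N_\RR$ be rational polyhedral cones. Call a subspace $L\subset M_\RR$ \emph{admissible} if it is spanned by $L\cap\sigma_j^\vee$ for each $j$.

\begin{lem}\label{lem:alg}
The cones are jointly concave if and only if $0$ is the only admissible subspace.

Every rational subspace $L_0\subset M_\RR$ contains a largest admissible subspace. It is rational, and it is reached from $L_0$ in at most $p$ steps of the following kind: if $L\cap\sigma_j^\vee$ does not span $L$ for some $j$, replace $L$ by the span of $L\cap\sigma_j^\vee$.
\end{lem}

\begin{proof}
The image of $\sigma_j$ in $N_\RR/W$ has dual cone $W^\perp\cap\sigma_j^\vee$. So it contains no line exactly when $W^\perp\cap\sigma_j^\vee$ spans $W^\perp$. This gives the first claim. Each step lowers the dimension of $L$, keeps $L$ rational, and retains every admissible subspace of $L$. The process stops when $L$ is admissible.
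\end{proof}

\section{Holomorphic functions near the boundary}

\subsection{Connected neighborhoods of the boundary}

The first lemma needs no group. It is essentially contained in \cite{F2}, which adapts an argument of Andreotti and Hill \cite{AH}. We include the proof.

\begin{lem}\label{lem:red}
Let $X'$ be a compact connected normal space and $Z\subset X'$ a non-empty nowhere dense analytic set. Then $X=X'\setminus Z$ admits the Hartogs phenomenon if and only if $\OO(U)=\CC$ for every connected open neighborhood $U$ of $Z$.
\end{lem}

\begin{proof}
Suppose that $X$ admits the phenomenon, and let $f\in\OO(U)$. The set $K=X'\setminus U$ is a compact subset of $X$, and $X\setminus K=U\setminus Z$ is connected. So $f$ extends to $X\cup U=X'$ and is constant.

Conversely, let $D$ and $K$ be as in the definition of the phenomenon. The set $D\setminus K$ is not empty, since $X$ is connected and non-compact. Thus $\OO(D)$ is a subring of the integral domain $R=\OO(D\setminus K)$. The set $U=X'\setminus K$ is connected, because both $U\cup D=X'$ and $U\cap D=D\setminus K$ are. Hence $\OO(U)=\CC$, and the Mayer--Vietoris sequence embeds $R/\OO(D)$ into the finite-dimensional space $H^1(X',\OO)$.

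If $\OO(D)$ is finite-dimensional, then so is $R$, and $R=\CC$. Otherwise let $f\in R$. The map $\OO(D)\to R/\OO(D)$, $a\mapsto af$, is not injective, so $af=b$ with $a,b\in\OO(D)$ and $a\ne0$. Since $R$ is a finite $\OO(D)$-module, $f$ satisfies a monic equation over $\OO(D)$. The meromorphic function $b/a$ satisfies the same equation on $D$. By normality it is holomorphic, and it extends $f$.
\end{proof}

The proof shows that it makes no difference whether one allows all domains $D$ or only $D=X$.

\subsection{Functions along an arc}

We use the theorem of Harvey and Wells that a totally real $C^1$ submanifold of a complex manifold has a basis of Stein neighborhoods (\cite{HW}; see also \cite[\S3.5]{For}).

\begin{lem}\label{lem:arc}
Let $s_0<\dots<s_\nu$ and $J_k=[s_{k-1},s_k]$. Let $\beta_k\colon J_k\to\CC^d$, $d\geq1$, be $C^1$ embeddings. For $k<\nu$ let $h_k$ be a germ of a biholomorphism at $\beta_k(s_k)$ with
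$$h_k(\beta_k(s_k))=\beta_{k+1}(s_k),\qquad dh_k(\beta_k'(s_k))=\beta_{k+1}'(s_k).$$
Then there are functions $u_k$, holomorphic near $\beta_k(J_k)$ and with non-constant germs, such that $u_k=u_{k+1}\circ h_k$ near $\beta_k(s_k)$ for all $k<\nu$.
\end{lem}

\begin{proof}
By induction on $k$ we construct a complex manifold $\mathcal M$, a $C^1$ embedding $\beta\colon[s_0,s_k]\to\mathcal M$, and open holomorphic embeddings $\iota_l$ of neighborhoods of $\beta_l(J_l)$ into $\mathcal M$, $l\le k$. They will satisfy $\iota_l\circ\beta_l=\beta|_{J_l}$, and $\iota_l=\iota_{l+1}\circ h_l$ near $\beta_l(s_l)$ for $l<k$. For $k=1$ take $\mathcal M=\CC^d$.

For the inductive step put $\Gamma'=\beta([s_0,s_k])$, $\Gamma''=\beta_{k+1}(J_{k+1})$, $a=\beta(s_k)$ and $h=h_k\circ\iota_k^{-1}$. The path equal to $h\circ\beta$ to the left of $s_k$ and to $\beta_{k+1}$ to the right is $C^1$ with non-zero derivative, so it is injective near $s_k$. Hence there is a closed coordinate ball $Q$ centered at $a$ such that $h$ is biholomorphic near $Q$ and
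$$h(Q\cap\Gamma')\cap\Gamma''=\{h(a)\}.$$
The compact set $\{(x,h(x))\mid x\in\partial Q\}$ does not meet $\Gamma'\times\Gamma''$. So it does not meet $U'\times U''$ for suitable open sets $U'\supset\Gamma'$ and $U''\supset\Gamma''$.

Glue $U'$ to $U''$ by identifying $x\in U'\cap(Q\setminus\partial Q)$ with $h(x)$ whenever $h(x)\in U''$. The graph of this identification is the intersection of $U'\times U''$ with the compact graph of $h|_Q$, so it is closed in $U'\times U''$. The glued space is therefore a Hausdorff complex manifold. In it the arcs $\Gamma'$ and $\Gamma''$ meet only at $a$ and form one embedded $C^1$ arc. This completes the induction.

For $k=\nu$, prolong $\beta$ slightly at both ends. We obtain a connected one-dimensional $C^1$ submanifold of $\mathcal M$, which is totally real. It has a connected Stein neighborhood, and this carries a non-constant holomorphic function $u$. Put $u_k=u\circ\iota_k$.
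\end{proof}

\subsection{Ends of the same type}

We return to the general setting of the introduction.

\begin{thmA*}
The space $X$ admits the Hartogs phenomenon if and only if its ends have no type in common.
\end{thmA*}

\begin{proof}
If $X$ does not admit the phenomenon, Lemma \ref{lem:red} gives a non-constant function on a connected neighborhood $U$ of $Z$. Together with any component of $q^{-1}(U)$, it defines a type of every end.

Conversely, let $\fw$ be a common type, given at $Z_j$ by $f_j$, $V_j$ and $\widetilde V_j$. We may assume that the $V_j$ are pairwise disjoint. By Lemma \ref{lem:red} it suffices to find a non-constant function on a connected neighborhood of $Z$. If $\dim X=1$, the complement of a point of $X$ in the Riemann surface $X'$ is such a neighborhood and carries such a function. So let $\dim X\ge2$.

Put $d=\dim\fg/\fw\ge1$, and let $\mathcal W\subset TG$ be the integrable distribution spanned by $\fw$. By a \emph{chart at} $g\in G$ we mean a holomorphic submersion $\psi$ from a neighborhood of $q(g)$ to $\CC^d$ such that $\ker d(\psi\circ q)=\mathcal W$ near $g$. Since $\fh\subset\fw$, the Frobenius theorem gives a chart at every point. Two charts at the same point differ by a germ of a biholomorphism of $\CC^d$.

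\smallskip
\emph{Step 1: charts that are holomorphic near the ends.}
Let $\mathcal R\subset\OO(V_j)$ consist of the components of $f_j$ and all their iterated derivatives along the fields $\eta^\#$. By Section \ref{ss:ah}, $\fw$ annihilates $u\circ q$ on $\widetilde V_j$ for every $u\in\mathcal R$.

Fix $g\in\widetilde V_j$. Suppose that $\xi\in\fg$ satisfies $\xi(u\circ q)(g)=0$ for all $u\in\mathcal R$. Then $\xi(f_j\circ q)$ vanishes at $g$ together with all its iterated derivatives along right-invariant fields. So it vanishes on $\widetilde V_j$, and $\xi\in\fw$. Thus the differentials $d_g(u\circ q)$ have common kernel $\mathcal W_g$, and $d$ of the functions $u$ form a map $\phi_j\colon V_j\to\CC^d$ that is a chart at $g$.

The map $\phi_j$ is constant on the compact connected analytic set $Z_j$, and we may assume $\phi_j(Z_j)=0$. Let $Y_j\subset V_j$ be the union of $\phi_j^{-1}(0)$, of $V_j\setminus\Omega$, and of the set where the vectors $\eta^\#\phi_j$, $\eta\in\fg$, do not span $\CC^d$. This is a nowhere dense analytic set containing $Z_j$. The map $\phi_j$ is a chart at every point of $\widetilde V_j\setminus q^{-1}(Y_j)$.

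\smallskip
\emph{Step 2: an arc through each end.}
Choose a holomorphic disc $c$ in $V_j$ with $c(0)\in Z_j$ and $c(t)\notin Y_j$ for $t\ne0$. For instance, take a general line in a coordinate neighborhood on a resolution of $V_j$. Then $\phi_j(c(t))=t^ev+O(t^{e+1})$ with $e\ge1$ and $v\ne0$. For small real $s$ put
$$\alpha_j(s)=c\big(s^{1/e}\big)\quad(s\ge0),\qquad \alpha_j(s)=c\big(\exp(i\pi/e)\,|s|^{1/e}\big)\quad(s\le0).$$
For $s\ne0$ the derivative of $\phi_j\circ\alpha_j$ is $v+O(|s|^{1/e})$. Hence $\phi_j\circ\alpha_j$ is a $C^1$ embedding of some interval $[-2\varepsilon,2\varepsilon]$. In particular $\alpha_j$ is injective there. For $s\ne0$ it is smooth and lies in $\Omega\setminus Z$.

\smallskip
\emph{Step 3: one arc through all ends.}
The manifold $G\setminus q^{-1}(Z)$ is connected. For each $j<n$ choose a smooth path $\delta_j$ in it that begins as a lift of $\alpha_j|_{[\varepsilon,2\varepsilon]}$ to $\widetilde V_j$ and ends as a lift of $\alpha_{j+1}|_{[-2\varepsilon,-\varepsilon]}$ to $\widetilde V_{j+1}$. These two lifts are nowhere tangent to $\mathcal W$. Let $\gamma$ be the concatenation
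$$\alpha_1|_{[-\varepsilon,\varepsilon]},\quad q\circ\delta_1,\quad\alpha_2|_{[-\varepsilon,\varepsilon]},\quad\dots,\quad q\circ\delta_{n-1},\quad\alpha_n|_{[-\varepsilon,\varepsilon]}.$$
After a generic perturbation of the $\delta_j$ away from the prescribed lifts, no $\delta_j$ is tangent to $\mathcal W$ at any point, and $\gamma$ is injective. This is the transversality theorem. Tangency is a condition of real codimension $2d\ge2$ on one parameter. As $q$ is a submersion, a double point is a condition of real codimension $2\dim X\ge4$ on two parameters.

\smallskip
\emph{Step 4: the function.}
Divide the parameter interval of $\gamma$ into intervals $J_k=[s_{k-1},s_k]$, $k=1,\dots,\nu$, of two kinds.
\begin{itemize}
\item Each $\alpha_j|_{[-\varepsilon,\varepsilon]}$ occupies one interval $J_k$. Here put $\psi_k=\phi_j$ and $S_k=\gamma(J_k)\cup Z_j$.
\item Each $\delta_j$ is cut into intervals $J_k$ so short that a single map $\psi_k$ is a chart at all points of $\delta_j(J_k)$, and $\psi_k\circ\gamma$ is an embedding of $J_k$. This is possible because $\delta_j$ is nowhere tangent to $\mathcal W$. Here put $S_k=\gamma(J_k)$.
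\end{itemize}
In both cases $\psi_k$ is holomorphic near $S_k$, the path $\beta_k=\psi_k\circ\gamma|_{J_k}$ is a $C^1$ embedding, and $\psi_k(S_k)=\beta_k(J_k)$.

At a division point $s_k$ the path $\gamma$ is smooth, and $\psi_k$, $\psi_{k+1}$ are charts at the same point of some $\delta_j$. So $\psi_{k+1}=h_k\circ\psi_k$ near $\gamma(s_k)$, with $h_k$ a germ of a biholomorphism, and Lemma \ref{lem:arc} applies. It gives functions $u_k\circ\psi_k$, holomorphic near $S_k$. Consecutive ones have the same non-constant germ at $\gamma(s_k)$. (If $n=1$, there is one interval and $u_1\circ\psi_1$ is non-constant.)

The compact sets $S_k$ are disjoint except for $S_k\cap S_{k+1}=\{\gamma(s_k)\}$. Thus these functions define a section of $\OO$ over the compact connected set $S=\bigcup S_k\supset Z$. A section over a closed set extends to a neighborhood of it \cite[Theorem II.9.5]{Bre}. The component of this neighborhood that contains $S$ is a connected neighborhood of $Z$ with a non-constant holomorphic function.
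\end{proof}

\section{The Hartogs phenomenon}

\subsection{Equivariant maps}

\begin{thmB*}
Assume that $Z$ is $G$-stable and $\fg=\fg_c+i\fg_c$. Then $X$ admits the Hartogs phenomenon if and only if there are no vectors $w_1,\dots,w_n$ with one and the same isotropy algebra $\fw\ne\fg$ such that $w_j$ is regular at $Z_j$ for every $j$.
\end{thmB*}

\begin{proof}
By Theorem A it suffices to show that the types of $Z_j$ are exactly the isotropy algebras $\fg_w\ne\fg$ of the vectors $w$ regular at $Z_j$. The derivative of $g\mapsto gw$ along $\xi\in\fg$ is $g\xi w$. So every such $\fg_w$ is a type.

Conversely, let $\fw$ be a type given by $f$, $V$, $\widetilde V$. The group $G_c$ is compact and connected, and $Z_j$ is $G_c$-stable. So we may shrink $V$ to be $G_c$-stable, and then $\widetilde V$ is stable under left translations by $G_c$. The space
$$\mathcal E=\{u\in\OO(V)\mid \xi(u\circ q)=0\text{ on }\widetilde V\text{ for all }\xi\in\fw\}$$
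is a closed $G_c$-submodule of $\OO(V)$ and contains the components of $f$. By the Peter--Weyl theorem for Fr\'echet modules \cite[\S5.1]{Akh}, the sum of its finite-dimensional irreducible submodules is dense in it. Hence an element of $\fg$ that annihilates the pull-backs to $\widetilde V$ of all these submodules lies in $\fw$. As $\dim\fg<\infty$, finitely many of the submodules have the same property. Let $E$ be their sum.

The space $E$ is stable under $\eta^\#$ for $\eta\in\fg_c$, hence for all $\eta\in\fg$. So $\eta\mapsto-\eta^\#$ is a complex representation of $\fg$ on $E$ extending that of $G_c$. It integrates to $G$, because $\pi_1(G_c)\to\pi_1(G)$ is onto.

The evaluation map $\Phi\colon V\to E^*$ is holomorphic and $G_c$-equivariant. The holomorphic map $g\mapsto g^{-1}\Phi(gx_0)$ on $\widetilde V$ is therefore invariant under left translations by $G_c$. It is annihilated by $\eta^R$ for all $\eta\in\fg_c+i\fg_c=\fg$, so it equals a constant $w\in E^*$. Thus $w$ is regular at $Z_j$, and $\fg_w=\fw$ by the choice of $E$.
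\end{proof}

In the algebraic reductive case we can often dispense with multivalued maps. Let $A_j$ again be the algebra of rational functions regular on $\Omega\cup Z_j$.

\begin{lem}\label{lem:single}
Let $G$ be reductive and act algebraically on the algebraic variety $X'$, with $Z$ stable. Assume that $H$ is connected or that $X'$ is spherical. Then the vectors $w_j$ in Theorem B can be chosen $H$-fixed, and the coordinates of the morphism $\Omega\ni gx_0\mapsto gw_j$ then belong to $A_j$.
\end{lem}

\begin{proof}
Finite-dimensional holomorphic $G$-modules are rational and completely reducible. Since $\fh\subset\fw$, the vector $w_j$ is fixed by the identity component $H^0$. This settles the choice of $w_j$ for connected $H$.

If $X'$ is spherical, so is $G/H^0$. Then the $H^0$-fixed vectors of an irreducible module form a space of dimension at most one \cite[\S25]{Tim}. So $H$ multiplies each component of $w_j$, in a decomposition into irreducible modules, by a character of the finite group $H/H^0$. Replace every component by its $r$-th tensor power, where $r=|H/H^0|$. The new vector is $H$-fixed, is regular at $Z_j$, and has the same isotropy algebra.

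In both cases $gx_0\mapsto gw_j$ is a morphism on $\Omega$. On $q(\widetilde V)=V\cap\Omega$ it agrees with a map holomorphic on $V$, so it has no poles along $Z_j$.
\end{proof}

For general $H$ the multivalued maps are needed, even when there is one end.

\begin{exmp}
Write elements of $G=SL_2$ as pairs of columns $(u,v)$, and compactify $G$ by the flag threefold
$$Fl=\{([u_0:u],[v_0:v])\in\PP^2\times\PP^2\mid\det(u,v)=u_0v_0\}.$$
The right translation $(u,v)\mapsto(v,-u)$ generates a group $H$ of order four, which acts on $Fl$ and commutes with $G$. It interchanges the disjoint $G$-stable curves $\{u=0\}$ and $\{v=0\}$. These are fibers of the two $\PP^1$-bundles $Fl\to\PP^2$. Let $X'=Fl/H$, and let $Z$ be the common image of the two curves.

The function $(u_1/u_0)^2$ near $\{u=0\}$ descends to a neighborhood of $Z$. So $X'\setminus Z$ does not admit the Hartogs phenomenon. On the other hand, a rational function regular along $Z$ lifts to a function that is constant on the general fibers of both bundles. The lift is invariant under $(u,v)\mapsto(u,v+tu)$ and $(u,v)\mapsto(u+tv,v)$, so it is constant. Thus $A_1=\CC$.

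Since $H^1(X',\OO)=0$, this shows that the weight criterion of \cite[Theorem 1.2 of the arXiv version]{F1}, which amounts to $A_1=\CC$, needs an assumption on $H$. By Lemma \ref{lem:single} that criterion is correct when $H$ is connected or $X$ is spherical.
\end{exmp}

\subsection{The criterion for toric and spherical varieties}

We use the notation of Section \ref{ss:fans}, which covers both cases.

\begin{thmC*}
A non-compact normal toric or spherical variety $X$ admits the Hartogs phenomenon if and only if the cones $\sigma_1,\dots,\sigma_n$ are jointly concave.
\end{thmC*}

\begin{proof}
Suppose that $X$ does not admit the phenomenon. Take $\fw$ and $H$-fixed vectors $w_j$ from Theorem B and Lemma \ref{lem:single}, and put $d=\dim\fg/\fw\ge1$. The field
$$F=\{a\in\CC(X)\mid \xi(a\circ q)=0\text{ for all }\xi\in\fw\}$$
is $G$-stable and has transcendence degree at most $d$. The $G$-stable algebra $R_j=F\cap A_j$ contains the coordinates of the map $gx_0\mapsto gw_j$, whose image has dimension $d$. So $F$ is algebraic over $R_j$. Hence every $a\in F$ has a multiple $ba$, with $0\ne b\in R_j$, that is integral over $R_j$. As $A_j$ is integrally closed in $\CC(X)$, we get $ba\in R_j$. Thus $F$ is the field of fractions of $R_j$.

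Let $L\subset M_\RR$ be the span of all $m$ with $\chi^m\in F$. The algebra $R_1\subset\CC[\Omega]$ is a rational $G$-module and contains non-constant functions. So it contains a non-constant $B$-eigenfunction, and $L\ne0$.

If $\chi^m\in F$, then $\{b\in R_j\mid b\chi^m\in R_j\}$ is a non-zero rational $B$-module. By the Lie--Kolchin theorem it contains some $\chi^{m'}$. By Lemma \ref{lem:ends}, both $m'$ and $m+m'$ lie in $L\cap\sigma_j^\vee$. Hence $L\cap\sigma_j^\vee$ spans $L$ for every $j$. By Lemma \ref{lem:alg} the cones are not jointly concave.

Conversely, suppose that the cones are not jointly concave. By Lemma \ref{lem:alg} there is a rational admissible subspace $L\ne0$. Let $F$ now be the smallest $G$-stable subfield of $\CC(X)$ containing $\CC$ and all $\chi^m$, $m\in M\cap L$. The rational cone $L\cap\sigma_j^\vee$ spans $L$, so it contains a finite set $I_j$ that generates the group $M\cap L$.

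The $G$-module generated by the $\chi^m$, $m\in I_j$, is finite-dimensional, and it lies in $A_j$ by Lemma \ref{lem:ends}. It generates the field $F$. A basis of it is a non-constant holomorphic map on a Zariski open neighborhood of $Z_j$. The type defined by this map is
$$\{\xi\in\fg\mid\xi(a\circ q)=0\text{ for all }a\in F\},$$
which does not depend on $j$. By Theorem A, $X$ does not admit the Hartogs phenomenon.
\end{proof}

It is not enough to check whether the lines contained in the cones $\sigma_j$ span $\RR^p$.

\begin{exmp}
Take a fan in $\RR^3$ whose complement has the two components
$$C_1=\{x_1>0,\ x_2>0\},\qquad C_2=\{x_3>|x_1|+|x_2|,\ \min(x_1,x_2)<0\}.$$
The only line in $\sigma_1$ is the $x_3$-axis, and $\sigma_2$ contains no line. But $\sigma_2$ projects along this axis onto the whole plane. So the process of Lemma \ref{lem:alg} reaches $0$ in two steps, and the variety admits the Hartogs phenomenon.
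\end{exmp}

\subsection{Consequences}\label{ss:cons}

\begin{cor}
If $n=1$ or $p\le2$, a non-compact normal toric variety admits the Hartogs phenomenon if and only if some $C_j$ is concave. For all $n\ge2$ and $p\ge3$ there is a smooth $p$-dimensional toric variety with $n$ ends that admits the phenomenon and has no concave $C_j$.
\end{cor}

\begin{proof}
The case $n=1$ is immediate from Theorem C. Let $p\le2$ and let no $C_j$ be concave. If no $\sigma_j$ contains a line, take $W=0$ in the definition of joint concavity. Otherwise $p=2$ and some $C_j$ is an open half-plane. Let $W$ be its boundary line. The other components lie in the opposite half-plane, so all the cones project to rays in $\RR^2/W$. In both cases the cones are not jointly concave.

For $p\ge3$, remove from $(\PP^1)^p$ the line $Z_1=\{z_1=\dots=z_{p-1}=0\}$ and the union $Z_2$ of the $p-1$ invariant lines through $(\infty,\dots,\infty,0)$ that lie in $\{z_p=0\}$. These two sets are disjoint, and
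$$\sigma_1=\{x_1,\dots,x_{p-1}\ge0\},\qquad\sigma_2=\{x_p\ge0\}.$$
The spans of $\sigma_1^\vee$ and $\sigma_2^\vee$ meet only in $0$, so the two cones are jointly concave.

To obtain $n$ ends, repeatedly blow up fixed points over $(\infty,\dots,\infty)$, and then remove $n-2$ of the fixed points lying over it. Each new component is the interior of a strictly convex cone. The enlarged family of cones is still jointly concave.
\end{proof}

\begin{cor}
If a toric or spherical variety $X'\setminus\bigcup_{j=1}^nZ_j$ of rank $p$ admits the Hartogs phenomenon, then so does $X'\setminus\bigcup_{j\in J}Z_j$ for some non-empty set $J$ of at most $p$ indices. For $p\ge3$ the bound is sharp, already for smooth toric varieties.
\end{cor}

\begin{proof}
Let $J$ be the set of indices used in the process of Lemma \ref{lem:alg}, which leads from $M_\RR$ to $0$ in at most $p$ steps. The cones $\sigma_j$, $j\in J$, are jointly concave, and Theorem C applies.

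For sharpness, let $Z_j\subset(\PP^1)^p$ be the line on which $z_{j+1}=\infty$ and $z_k=0$ for $k\ne j,j+1$, with indices taken modulo $p$. For $p\ge3$ these $p$ lines share no fixed point, so they are disjoint. The cone $\sigma_j$ contains the $j$-th coordinate axis. Hence every admissible subspace annihilates all the axes, and the complement of the lines admits the phenomenon. But $1/(z_j-1)$ is holomorphic on the connected neighborhood $\{z_j\ne1\}$ of all the lines other than $Z_j$. By Lemma \ref{lem:red}, no proper subfamily suffices.
\end{proof}

Finally, let $G$ be a semiabelian variety with maximal torus $T$. Let $X_\Sigma$ be a non-compact normal toric $T$-variety, with lattice $M$ and cones $\sigma_j$. A holomorphic character of $G$ is determined by its restriction to $T$, because $G/T$ is compact. So these characters form a sublattice $M_G\subset M$. For one end the next criterion is due to Feklistov \cite{F2}.

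\begin{cor}
The bundle $G\times^TX_\Sigma$ over $G/T$ admits the Hartogs phenomenon if and only if $M_G\otimes\RR$ contains no non-zero admissible subspace.
\end{cor}

\begin{proof}
Compactify the fiber equivariantly. The ends of the bundle are the bundles associated with the ends of $X_\Sigma$. The character $\chi$ with restriction $m\in M_G$ is the function $[g,x]\mapsto\chi(g)\chi^m(x)$ on the open orbit. By Lemma \ref{lem:ends} it extends holomorphically to the $j$-th end exactly when $m\in\sigma_j^\vee$.

Every finite-dimensional holomorphic $G$-module splits into characters of $G_c$, hence into characters of $G$. So, by Theorem B, the phenomenon fails if and only if there are finite sets $I_j\subset M_G\cap\sigma_j^\vee$ whose differentials span one and the same non-zero subspace of $\fg^*$. The map $M_G\otimes\CC\to\fg^*$ is injective, as restriction to the Lie algebra of $T$ shows. So the condition says that the sets $I_j$ have the same non-zero span in $M_G\otimes\RR$. Such sets exist exactly when $M_G\otimes\RR$ contains a non-zero rational admissible subspace. By Lemma \ref{lem:alg} the word ``rational'' can be dropped.
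\end{proof}

\begin{thebibliography}{99}

\bibitem{Akh} D.~N. Akhiezer, \emph{Lie Group Actions in Complex Analysis}, Vieweg, 1995.

\bibitem{AH} A. Andreotti, C.~D. Hill, \emph{E.~E. Levi convexity and the Hans Lewy problem, I, II}, Ann. Scuola Norm. Sup. Pisa \textbf{26} (1972), 325--363, 747--806.

\bibitem{Bre} G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{F1} S.~V. Feklistov, \emph{The Hartogs extension phenomenon in almost homogeneous algebraic varieties}, Sb. Math. \textbf{213} (2022); arXiv:2207.02023.

\bibitem{F2} S. Feklistov, \emph{Hartogs and open embeddings, proper maps, compactifications, cohomologies}, arXiv:2401.03342.

\bibitem{F3} S. Feklistov, \emph{On the complement of nef divisors on projective manifolds}, arXiv:2505.10730.

\bibitem{FS} S. Feklistov, A. Shchuplev, \emph{The Hartogs extension phenomenon in toric varieties}, J. Geom. Anal. \textbf{31} (2021); arXiv:2011.07814.

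\bibitem{For} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

\bibitem{GMO} B. Gilligan, C. Miebach, K. Oeljeklaus, \emph{Pseudoconvex domains spread over complex homogeneous manifolds}, Manuscripta Math. \textbf{142} (2013); arXiv:1204.1163.

\bibitem{GR} H. Grauert, R. Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.

\bibitem{HW} F.~R. Harvey, R.~O. Wells, Jr., \emph{Holomorphic approximation and hyperfunction theory on a $C^1$ totally real submanifold of a complex manifold}, Math. Ann. \textbf{197} (1972), 287--318.

\bibitem{Knop} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem{Marci} M.~A. Marciniak, \emph{Holomorphic extensions in toric varieties}, Ph.D. thesis, Missouri University of Science and Technology, 2009.

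\bibitem{Sum} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{Tim} D.~A. Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Springer, 2011.

\end{thebibliography}

\end{document}
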